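\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmK}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\bT}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\bM}{\mathbf M}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}

\begin{document}
\title[Cat map modulo arbitrary integers]{Limit laws for matrix elements of the quantized cat map modulo arbitrary integers}
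\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all limiting distributions of the normalized Hecke matrix elements of a smooth observable for the quantum cat map, with no restriction on the inverse Planck constant $N$. For powers of any fixed prime we find a new law, given by a random matrix built from the chords of a $p$-adic conic. It can have infinite fourth moment, and the distribution of the matrix elements can depend on the Hecke basis. If the number of prime factors of $N$ is bounded, the limits are assembled from independent local laws. If it grows, the limit is a point mass at zero. For trigonometric polynomials and almost all $N$, we then prove a limit theorem on the logarithmic scale, centered at the size $(N\log N)^{-1/2}$.
\end{abstract}
\maketitle

\section{Introduction}

Few chaotic systems have a quantization whose eigenfunctions can be studied in detail. One of them is the cat map, quantized by Hannay and Berry \cite{HB}. Its classical dynamics is generated by a hyperbolic matrix $A\in\SL(2,\Z)$, $A\equiv I\pmod 2$, acting on the torus $\bT^2$. Planck's constant is $1/N$ with $N$ a positive integer, and states lie in $\cH_N=L^2(\Z/N\Z)$. A real function $f\in C^\infty(\bT^2)$ gives a Hermitian operator $\Op_N(f)$, and $A$ gives a unitary operator $U_N(A)$.

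Kurlberg and Rudnick \cite{KR00} placed $U_N(A)$ in a commutative group of Hecke operators, and proved that their joint eigenfunctions equidistribute as $N\to\infty$ through all integers. The next question is the distribution of the fluctuations
\[
F_j^{(N)}=\sqrt N\Big(\langle\Op_N(f)\psi_j,\psi_j\rangle-\int_{\bT^2}f\Big),
\]
where $\psi_1,\dots,\psi_N$ is a Hecke basis, that is, an orthonormal basis of joint eigenfunctions. Put $\omega(m,n)=m_1n_2-m_2n_1$ and
\[
Q(n)=\omega(nA,n),\qquad f^\#(\nu)=\sum_{Q(n)=\nu}(-1)^{n_1n_2}\hat f(n).
\]
In \cite{KR05} it was conjectured that, along primes, the limit law is that of $\sum_{\nu\ne0}f^\#(\nu)\Tr U_\nu$, with independent Haar distributed $U_\nu\in\SU(2)$. The second and fourth moments were verified there, and the fifth by Rosenzweig \cite{Ros}. The exponential sums behind the conjecture were later analyzed by Katz \cite[Ch.~13, 14]{Katz}, whose results contain the essential part of its proof (see also \cite{Fre}).

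Kelmer found a different law for higher powers of a large prime. Let $\mu$ be the average of the uniform probability measure on $[0,\pi)$ and the point mass at $\pi/2$.

\begin{thmK}[{Kelmer \cite[Theorem 3]{Kel}}]
Fix $k\ge2$ and a trigonometric polynomial $f$. As $p\to\infty$, the numbers $F_j^{(p^k)}$ become distributed like $Y_f=2\sum_{\nu\neq0}f^\#(\nu)\cos\theta_\nu$, where the $\theta_\nu$ are independent with law $\mu$.
\end{thmK}

All of this concerns $N=p^k$ with $k$ fixed. For powers of a fixed prime there are upper bounds for matrix elements \cite{KR00,BS}, but to our knowledge no limit law is known, and none is known for general composite $N$. In this paper we treat every sequence $N\to\infty$, every smooth observable and every Hecke basis.

\subsection{Results}
Hecke eigenspaces need not be lines, so we work without a basis. Let $F_\chi=F_\chi(f)$ be the compression of $\sqrt N(\Op_N(f)-\int f)$ to the Hecke eigenspace $\cH_\chi$, and choose $\chi$ with probability $\dim\cH_\chi/N$. Then $F_\chi$ is a random Hermitian matrix of random size, defined up to unitary conjugation, and the $F_j^{(N)}$ are its diagonal entries. If $F_\chi$ converges in law to a $1\times1$ matrix, then the $F_j^{(N)}$ have that limit law in every Hecke basis.

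Put $J=A-A^{-1}$ and $D=\Tr(A)^2-4$. For odd $p$, the local Hecke group $\Gamma_p$ consists of the elements of $\Z_p[A]$ of determinant one. For $p=2$ a congruence condition is customary, and we allow any fixed open subgroup of this group that contains $A$. The number
\[
\kappa_p=p^{-j}\,[\Gamma_p:\Gamma_p\cap(I+p^j\Z_p[J])]
\]
is independent of $j$ for large $j$. It equals $1-(\frac Dp)/p$ if $p\nmid D$.

For nonzero $t\in\Z_p$, the conic $C_t=\{a\in\Z_p^2:Q(a)=t\}$ is a union of finitely many $\Gamma_p$-orbits, say $d(t)$. Consider matrices indexed by these orbits, and let $\mathsf E_{b,a}$ be the matrix unit taking the orbit of $a$ to that of $b$. For $0\ne n\in\Z^2$ and $\nu=Q(n)$ put
\begin{equation}\label{e:chord}
\begin{gathered}
\Delta_\nu(t)=D\nu(\nu-4t),\qquad x_\nu=\frac{\sqrt{\Delta_\nu(t)}}{D\nu},\\
a=\tfrac12n(x_\nu J-1),\qquad b=a+n,
\end{gathered}
\end{equation}
with one choice of square root for each $\nu$. Given complex numbers $z=(z_\nu)$ of modulus one, define
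\begin{equation}\label{e:model}
\bM_p(n;t,z)=\frac{z_\nu\mathsf E_{b,a}+\bar z_\nu\mathsf E_{-a,-b}}{\kappa_p\,|\Delta_\nu(t)|_p^{1/4}}
\end{equation}
if $\Delta_\nu(t)$ is a nonzero square in $\Q_p$ and $a\in\Z_p^2$, and $\bM_p(n;t,z)=0$ otherwise. We write $\bM_p(n)$ for the random matrices obtained by taking $t=Q(m)$, with $m\in\Z_p^2$ and all the $z_\nu$ independent and Haar distributed. The same $t$ and $z$ are used for every $n$.

\begin{thm}\label{t:pp}
Let $f\in C^\infty(\bT^2)$ be real and let $N=p^k$.
\begin{enumerate}
\item If $p\to\infty$ and $k\geq2$ varies arbitrarily, then $F_\chi\to Y_f$ in law.
\item If $p$ is any fixed prime and $k\to\infty$, then $F_\chi$ converges in law to
\[
Y_{f,p}=\sum_{n\ne0}(-1)^{pn_1n_2}\hat f(n)\,\bM_p(n).
\]
\end{enumerate}
\end{thm}

In the second part the different values of $\nu$ are coupled through $t$. Moreover, unlike the earlier laws, the limit need not be bounded.

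\begin{cor}\label{c:inert}
Suppose that $(\frac Dp)=-1$. As $k\to\infty$, the limit law of the $F_j^{(p^k)}$ is that of
\[
Y_{f,p}=\frac{2p}{p+1}\sum_{\nu:\ \Delta_\nu(t)\in(\Q_p^*)^2}\frac{f^\#(\nu)\cos\theta_\nu}{|\nu(\nu-4t)|_p^{1/4}},
\]
where $t$ is uniform on the $p$-adic integers of even valuation, the $\theta_\nu$ are uniform on $[0,\pi)$, and all are independent. If $f^\#(\nu)\neq0$ for some $\nu\ne0$, then for $s>0$ the moment $\E|Y_{f,p}|^s$ is finite exactly when $s<4$.
\end{cor}

We turn to general $N$. Let $w(N)$ be the number of distinct primes dividing $N$. Call a sequence $N\to\infty$ \emph{regular} if
\[
N=N_S\,\ell_1\cdots\ell_{r_1}\,p_1^{k_1}\cdots p_{r_2}^{k_{r_2}},
\]
subject to the following conditions. The numbers $r_1,r_2\ge0$ are fixed, the primes $\ell_i,p_j$ are distinct and tend to infinity, and $k_j\ge2$. The set $S$ of primes dividing $N_S$ is fixed. For each $p\in S$, with $p^k\,\|\,N$, either $k\to\infty$, or both $k$ and $N/p^k\bmod 2p^k$ are constant. Every sequence $N\to\infty$ with $w(N)$ bounded has a regular subsequence.

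For $p\in S$ put $\bM_p'=\bM_p$ if $k\to\infty$. Otherwise let $\bM'_p$ be the local factor \eqref{e:local}, which is then the same for all $N$ in the sequence.

\begin{thm}\label{t:all}
Let $f\in C^\infty(\bT^2)$ be real. Along a regular sequence, $F_\chi$ converges in law to
\begin{gather*}
X=\sum_{n\neq0}(-1)^{Nn_1n_2}\hat f(n)\,Z_{Q(n)}\bigotimes_{p\in S}\bM'_p(n),\\
Z_\nu=\prod_{i=1}^{r_1}\Tr U_{\nu,i}\prod_{j=1}^{r_2}2\cos\theta_{\nu,j}.
\end{gather*}
Here the $U_{\nu,i}$ are Haar distributed in $\SU(2)$, the $\theta_{\nu,j}$ have law $\mu$, and these variables and the families $\bM'_p$ are all independent.

As the Hecke bases vary, the limit laws of the $F_j^{(N)}$ are exactly the laws of a uniformly chosen diagonal entry of $\tilde X$, where $\tilde X$ is any random matrix whose unitary conjugacy class has the law of $X$.
\end{thm}

\begin{rem}
The dependence on the basis does occur. Take $f(x)=2\cos(2\pi n\cdot x)$ and a prime with $(\frac Dp)=1$ and $p\nmid Q(n)$. In suitable coordinates $Q(m)=m_1m_2$. If $p\,\|\,t$, the conic $C_t$ has two orbits, which reduce modulo $p$ to the two axes. The points $a,b$ of \eqref{e:chord} are integral, and they lie in different orbits because $Q(b-a)$ is a unit. So with positive probability $Y_{f,p}$ has size two and eigenvalues $\pm2p/(p-1)$. Its diagonal consists of these numbers in one basis and of zeros in another.
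\end{rem}

The remaining case is $w(N)\to\infty$. Here $\sqrt N$ is no longer the right normalization. For a $d\times d$ matrix put $\|X\|^2=\Tr(XX^*)/d$. Let $f_\nu$ be the part of the Fourier series of $f$ with $Q(n)=\nu$, and let $r(\chi)$ be the number of $\nu\ne0$ with $F_\chi(f_\nu)\neq0$. Let $\Phi$ be the standard normal distribution function, and put $\sigma^2=\frac14+\frac{\pi^2}{12}$.

\begin{thm}\label{t:many}
Let $f\in C^\infty(\bT^2)$ be real, and write $w=w(N)$.
\begin{enumerate}
\item For every $\varepsilon>0$ there is $c>0$ such that, for all $N$ and all Hecke bases,
\[
\#\{j:|F_j^{(N)}|>e^{-(1/2-\varepsilon)w}\}\ll_{f,\varepsilon}Ne^{-cw}.
\]
In particular, if $w\to\infty$ the limit law is the point mass at $0$.
\item If $f$ is a trigonometric polynomial then, as $N\to\infty$ in a set of density one,
\[
\sup_{x\in\mathbb R}\Big|\Prob\Big(\log\|F_\chi\|\le-\frac w2+x\sigma\sqrt w\Big)-\E\,\Phi(x)^{r(\chi)}\Big|\to0 .
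\]
\end{enumerate}
\end{thm}

Theorems \ref{t:all} and \ref{t:many}(1) together list all limit laws of the $F_j^{(N)}$. Since $w(N)\sim\log\log N$ for almost all $N$, a typical matrix element differs from its mean by at most $N^{-1/2}(\log N)^{-1/2+o(1)}$.

\begin{rem}\label{r:sharp}
The constant $1/2$ is optimal. Let $f$ be a trigonometric polynomial with $f^\#(\nu)\neq0$ for exactly $r\ge1$ values $\nu\ne0$. Let $N$ run through squarefree integers with $w\to\infty$ and $\sum_{p|N}(\log p)^{-1/3}\to0$. The proof shows that $(\log|F_j^{(N)}|+w/2)/(\sigma\sqrt w)$ then becomes distributed like the maximum of $r$ independent standard Gaussians. We do not prove a logarithmic limit law along every sequence with $w\to\infty$.
\end{rem}

\begin{rem}
The main new ingredient is Proposition \ref{p:exact}, an exact formula that holds at all primes and in the presence of multiplicities. Building eigenfunctions as sums of localized states over Hecke orbits goes back to Olofsson \cite{Olo}, and \eqref{e:model} is a $p$-adic relative of Berry's chord construction \cite{Ber}. The use of character twists to randomize the phases, and Lemma \ref{l:indep}, come from \cite{Kel}. Limit laws for Kloosterman sums modulo powers of a fixed prime appear in \cite{MZ}. For prime moduli we only put Katz's results in the uniform shape that we need. The mechanism of Theorem \ref{t:many}, that a long product of Sato--Tate variables is usually small, was used in \cite{FM} for exponential sums and in \cite{LRS} for coefficients of modular forms.
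\end{rem}

\subsection{Outline}
Section \ref{s:bkg} factors the problem over the primes dividing $N$. Section \ref{s:form} gives formulas for the local factors, and section \ref{s:local} finds their distribution. The theorems are deduced in section \ref{s:back}.

\section{Background}\label{s:bkg}

\subsection{Notation}
Implied constants may depend on $A$ and $\Gamma_2$. Note that $D$ is even and not a square, so that $0<|Q(n)|\ll|n|^2$ for $0\neq n\in\Z^2$. When a prime $p$ is understood, $v$ is its valuation, $\iota=v(2)$, $L=\Z_p^2$, and we drop the index from $\Gamma_p$ and $\kappa_p$.

\subsection{Classical dynamics}
We have $J^2=D$ and $\det(y+xJ)=y^2-Dx^2$, and $Q(mg)=\det(g)Q(m)$ for $g\in\Q_p[J]$. The form $B(a,b)=\omega(aJ,b)$ is symmetric, and $Q(a+b)=Q(a)+B(a,b)+Q(b)$. If $Q(a)\ne0$, every $b\in\Q_p^2$ is uniquely of the form
\begin{equation}\label{e:coord}
b=a(y+xJ),\qquad y=\frac{B(a,b)}{2Q(a)},\quad x=\frac{\omega(b,a)}{2Q(a)}.
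\end{equation}
Applying $Q$ gives
\begin{equation}\label{e:gram}
B(a,b)^2-D\omega(a,b)^2=4Q(a)Q(b).
\end{equation}
The group $G=\{g\in\Q_p[J]:\det g=1\}$ thus acts simply transitively on each nonempty level set $\{Q=t\}\subset\Q_p^2$, $t\ne0$. It contains $\Gamma$ as a compact open subgroup.

For $j\ge1+\iota$ let $G_j=G\cap(I+p^j\Z_p[J])$. Its elements are
\[
g_x=y(x)+xJ,\qquad x\in p^j\Z_p,\quad y(x)=\sqrt{1+Dx^2}\equiv1\pmod{p^{2j-\iota}}.
\]
Hence $[G_j:G_{j+1}]=p$, and $[\Gamma:G_j]=\kappa p^j$ whenever $G_j\subset\Gamma$. This inclusion always holds for odd $p$.

An \emph{$n$-chord} of $C_t$ is a pair $(a,b)$ of its points with $b=a+n$. Writing $a=n(y+xJ)$, the condition $Q(a)=Q(b)$ forces $y=-\frac12$. So if $\Delta_\nu(t)\ne0$, there are either no $n$-chords or exactly two, namely $(a,b)$ and $(-b,-a)$ with $a,b$ as in \eqref{e:chord}. Whenever $x_\nu\in\Q_p$ we have $b=a\rho_\nu$, where
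\begin{equation}\label{e:rho}
\rho_\nu=\frac{x_\nu J+1}{x_\nu J-1}\in G,\qquad \rho_\nu+\rho_\nu^{-1}=2-\frac\nu t.
\end{equation}

\subsection{Quantum kinematics}
Write $e(x)=e^{2\pi ix}$. As in \cite{KR00}, we have $\Op_N(f)=\sum\hat f(n)T_N(n)$, where
\[
T_N(n)\psi(y)=e\big((\tfrac12n_1n_2+n_2y)/N\big)\psi(y+n_1).
\]
Let $q=p^k$ with $k\geq1$, and let $\tau$ be a character of $\Q_p$ with kernel $q\Z_p$. For $n\in\Q_p^2$ define an operator on $L^2(\Q_p)$ by
\[
T(n)\phi(y)=\tau(\tfrac12n_1n_2+n_2y)\phi(y+n_1).
\]
Then
\begin{equation}\label{e:heis}
T(m)T(n)=\tau(\tfrac12\omega(m,n))\,T(m+n).
\end{equation}
The vectors fixed by $T(qL)$ are the functions on $\Z_p/q\Z_p$, and we identify this space with $\cH_q$. It is preserved by $T(n)$ for $n\in L$, and the trace of $T(n)$ on it vanishes unless $n\in qL$.

For $q\,\|\,N$ take $\tau(x)=e(\{x/N\}_p)$, where $\{\cdot\}_p$ is the $p$-adic fractional part, and call the resulting operators $T^{(p)}(n)$. The Chinese remainder theorem gives $\cH_N=\bigotimes\cH_q$ and
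\[
T_N(n)=(-1)^{Nn_1n_2}\bigotimes_{p|N}T^{(p)}(n).
\]
The character $\tau$ depends on $N/q$, so it matters that \emph{all local results below are uniform in $\tau$}.

\subsection{Quantum dynamics and Hecke eigenspaces}
For $g\in\SL(2,\Q_p)$ there is a unitary operator $W(g)$ on $L^2(\Q_p)$, unique up to a phase, such that
\[
W(g)T(n)W(g)^{-1}=T(ng).
\]
Commuting matrices give commuting operators \cite[Ch.~2, II.5]{MVW}. The resulting extension of $G$ by the circle is therefore a locally compact abelian group, so it splits. We fix the phases so that $W$ is a continuous representation of $G$.

The group $W(\Gamma)$ preserves $\cH_q$. Hecke operators are determined up to phases by their action on the $T(n)$. Hence the Hecke eigenspaces of $\cH_N$ are the tensor products of the eigenspaces $\cH_\chi\subset\cH_q$ of the groups $W(\Gamma_p)$. Let $P_\chi$ be the projection on $\cH_\chi\subset\cH_q$. The \emph{local factor} is the family of random matrices
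\begin{equation}\label{e:local}
M_q(n)=\sqrt q\,P_\chi T(n)|_{\cH_\chi},\qquad \Prob(\chi)=\dim\cH_\chi/q.
\end{equation}
Then, with independent local factors,
\begin{equation}\label{e:factor}
F_\chi=\sum_{n\ne0}(-1)^{Nn_1n_2}\hat f(n)\bigotimes_{q\|N}M_q(n).
\end{equation}

\subsection{Limit distribution}
We regard a finite tuple of $d\times d$ matrices up to simultaneous unitary conjugation, with the quotient metric coming from $\|\cdot\|$, and take the disjoint union over $d\ge1$. Convergence in law refers to this space. For a family indexed by $n$ it means convergence of every finite subfamily. Linear combinations and tensor products are continuous operations, and $\|X\otimes Y\|=\|X\|\|Y\|$.

\section{Formulas for Matrix Elements}\label{s:form}

Throughout, $\cV$ is a finite set of nonzero integers.

\subsection{Higher powers}
For an integer $h\ge\iota$ put
\[
\cT=\{t\in\Z_p:\ v(2t)\le h\text{ and }v(\Delta_\nu(t))\le h\text{ for all }\nu\in\cV\}.
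\]
This is a union of classes modulo $p^{h+1}$. Assume that $k\ge24h+2$, put $\alpha=\lfloor k/2\rfloor-2h$, and assume that $G_\alpha\subset\Gamma$. Then
\begin{equation}\label{e:ineq}
\alpha\ge10h+1,\qquad 2\alpha+4h\le k\le3\alpha-6h .
\end{equation}
All inequalities between exponents below follow from \eqref{e:ineq} and $\iota\le h$.

\begin{prop}\label{p:exact}
For each $t\in\cT\cap Q(L)$ there are a character $\lambda_t$ of $G_\alpha$ and numbers $c_\nu(t)$ of modulus one with the following properties.
\begin{enumerate}
\item Let $\xi$ be a unitary character of $G$ extending $\lambda_t$, and let $\chi=\xi|_\Gamma$. Then $\dim\cH_\chi=d(t)$, and in a suitable orthonormal basis
\[
M_q(n)=\bM_p(n;t,z),\qquad z_\nu=c_\nu(t)\xi(\rho_\nu),
\]
for all $n\in\Z^2$ with $Q(n)\in\cV$. (Only the $z_\nu$ with $\Delta_\nu(t)$ a square are needed.)
\item Choose $m\in L$ at random and, if $t=Q(m)\in\cT$, choose $\xi$ uniformly among the extensions of $\lambda_t$. Then each $\chi$ occurring in \textup{(1)} is obtained with probability $\dim\cH_\chi/q$.
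\end{enumerate}
\end{prop}

The extensions form a coset of the compact dual of $G/G_\alpha$, which gives meaning to ``uniformly''. For the proof we cover each conic by thin boxes of area $1/q$ tangent to it, and attach a state to each box.

Put $\gamma=k-\alpha+h$. Let $\cE\subset\cH_q$ be the space of vectors fixed by $T(p^\gamma L)$, that is, the functions on $p^{\alpha-h}\Z_p/p^\gamma\Z_p$. The operators $T(u)$, $u\in p^{\alpha-h}L$, act irreducibly on $\cE$. The decomposition of $\cH_q$ into eigenspaces of $T(p^\gamma L)$ is
\begin{equation}\label{e:decomp}
\cH_q=\bigoplus_{m\in L/p^{\alpha-h}L}T(m)\cE .
\end{equation}

\begin{lem}\label{l:scalar}
The group $G_{\alpha-2h}$ acts on $\cE$ by a character $\eta$. For $g=g_x$ in this group, $m\in L$ and $\varphi\in\cE$,
\begin{equation}\label{e:act}
W(g)T(m)\varphi=\eta(g)\tau(Q(m)x)\,T(m)T(mg-m)\varphi .
\end{equation}
\end{lem}
\begin{proof}
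The operator $W(g)$ preserves $\cE$. If $u\in p^{\alpha-h}L$, then $ug-u$ lies in $p^{2\alpha-3h}L\subset2p^\gamma L$, so $T(ug)=T(u)$ on $\cE$ by \eqref{e:heis}. By Schur's lemma $W(g)$ is a scalar on $\cE$. Now \eqref{e:act} follows from \eqref{e:heis} and $\omega(m,mg)=-2Q(m)x$.
\end{proof}

Let $t\in\cT$ and $a\in C_t$. Put $\beta=k-\alpha-v(2t)$, so that $\alpha+3h\le\beta\le2\alpha-6h$, and set
\[
\Lambda_a=\{a(y+xJ):\ x\in p^\alpha\Z_p,\ y\in p^\beta\Z_p\}.
\]
The generators $p^\alpha aJ$ and $p^\beta a$ have symplectic product of valuation $k$. So $\Lambda_a$ has index $q$ in $L$, and it is its own annihilator under $\tau\circ\omega$.

Up to a phase there is a unique unit vector $\varphi_a$ fixed by all $T(xaJ)$ and $T(ya)$ with $x,y$ as above. Its translates $T(u)\varphi_a$, $u\in\Q_p^2/\Lambda_a$, form an orthonormal basis of $L^2(\Q_p)$. Indeed, an element of $\SL(2,\Q_p)$ reduces these claims to the lattice $\Z_p\times q\Z_p$, where the vector is the indicator function of $\Z_p$.

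For $u=a(y+xJ)\in\Lambda_a$, \eqref{e:heis} gives $T(u)\varphi_a=\pm\varphi_a$, and
\begin{equation}\label{e:sign}
T(u)\varphi_a=\varphi_a\quad\text{if }x\in2p^\alpha\Z_p\text{ or }y\in2p^\beta\Z_p .
\end{equation}
By \eqref{e:coord} we have $p^\gamma L\subset2\Lambda_a$, so $\varphi_a\in\cE$. Put $\phi_a=T(a)\varphi_a\in\cH_q$. If $g\in G$ and $ag\in C_t$, then by uniqueness $W(g)$ takes $\varphi_a$ and $\phi_a$ to multiples of $\varphi_{ag}$ and $\phi_{ag}$.

\begin{lem}\label{l:orth}
The group $G_\alpha$ acts on $\phi_a$ by the character $\lambda_t(g_x)=\eta(g_x)\tau(tx)$. If $b\in C_t$ and $b\notin aG_\alpha$, then $\phi_a\perp\phi_b$.
\end{lem}
\begin{proof}
For $g_x\in G_\alpha$ we have $v(y(x)-1)\ge2\alpha-\iota\ge\beta+\iota$. The first claim thus follows from \eqref{e:act} and \eqref{e:sign}.

Suppose that $\langle\phi_a,\phi_b\rangle\neq0$, and write $b=ag$. By \eqref{e:decomp}, $b-a\in p^{\alpha-h}L$, so $g\in G_{\alpha-2h}$ by \eqref{e:coord}. By Lemma \ref{l:scalar}, $\varphi_b$ is a multiple of $\varphi_a$. Hence $b-a\in\Lambda_a$, which gives $g\in G_\alpha$.
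\end{proof}

\begin{lem}\label{l:overlap}
Let $a,b\in C_t$ and $\nu=Q(n)\in\cV$. The set $aG_\alpha\times bG_\alpha$ contains at most one $n$-chord. If it contains one, then
\[
|\langle T(n)\phi_a,\phi_b\rangle|=p^{\alpha}q^{-1/2}|\Delta_\nu(t)|_p^{-1/4}.
\]
Otherwise this inner product is zero.
\end{lem}
\begin{proof}
Put $u=a+n-b$. If $u\notin p^{\alpha-h}L$ there is no such chord, and the inner product vanishes by \eqref{e:decomp}. So let $u\in p^{\alpha-h}L$. Then $2t-B(a,b)=Q(b-a)\equiv\nu\pmod{p^{\alpha-h}}$, and \eqref{e:gram} gives
\[
(D\omega(a,b))^2\equiv\Delta_\nu(t)\pmod{p^{\alpha-h}}.
\]
As $\alpha-h>h$, the number $\omega(aJ,bJ)=-D\omega(a,b)$ has valuation $\delta=\frac12v(\Delta_\nu(t))\le h$. Thus $\Z_paJ+\Z_pbJ$ has index $p^\delta$ in $L$ and contains $p^\delta L$. Since $\beta\ge\alpha+\delta$, we get
\[
R:=\Lambda_a+\Lambda_b=p^\alpha(\Z_paJ+\Z_pbJ),\qquad [R:\Lambda_a]=p^{k-2\alpha-\delta}.
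\]

The annihilator $\Lambda_a\cap\Lambda_b$ of $R$ lies in $p^{k-\alpha-\delta}L$. By \eqref{e:coord}, the $x$-coordinate of any of its elements, relative to $a$ or to $b$, has valuation at least $\beta-\delta\ge\alpha+\iota$. So $T(\Lambda_a\cap\Lambda_b)$ fixes both $\varphi_a$ and $\varphi_b$, by \eqref{e:sign}. It follows from \eqref{e:heis} that the function $u'\mapsto|\langle T(u')\varphi_a,\varphi_b\rangle|$ vanishes off $R$. This function is invariant under $\Lambda_a$ and $\Lambda_b$, hence constant on $R$. By Parseval's identity the constant is $[R:\Lambda_a]^{-1/2}$, which is the stated value. The value of the function at $u$ is $|\langle T(n)\phi_a,\phi_b\rangle|$.

It remains to relate the condition $u\in R$ to chords. On $(p^\alpha\Z_p)^2$ consider the map sending $(x,x')$ to
\[
a(g_x-1)-b(g_{x'}-1)=xaJ-x'bJ+(y(x)-1)a-(y(x')-1)b .
\]
In the basis $aJ,-bJ$ it is the identity plus a map that vanishes at the origin and has Lipschitz constant at most $p^{\iota+\delta-\alpha}<1$. By the contraction principle it is a bijection onto $R$. Finally, $(ag_x,bg_{x'})$ is an $n$-chord exactly when the image of $(x,x')$ is $-u$.
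\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exact}]
Fix $a_0\in C_t$. For $a=a_0g\in C_t$ put $\psi_a=\overline{\xi(g)}W(g)\phi_{a_0}$. This is a unit multiple of $\phi_a$ and depends only on $aG_\alpha$. Also $W(g')\psi_a=\xi(g')\psi_{ag'}$ for $g'\in\Gamma$. For a $\Gamma$-orbit $\mathfrak o\subset C_t$ put
\[
\Psi_{\mathfrak o}=(\kappa p^\alpha)^{-1/2}\sum_{a\in\mathfrak o/G_\alpha}\psi_a .
\]
By Lemma \ref{l:orth}, these are $d(t)$ orthonormal vectors in $\cH_\chi$. By Lemma \ref{l:overlap},
\[
\sqrt q\,\langle T(n)\Psi_{\mathfrak o},\Psi_{\mathfrak o'}\rangle=\frac{\sqrt q}{\kappa p^\alpha}\sum_{(a,b)}\langle T(n)\psi_a,\psi_b\rangle ,
\]
where the sum is over the $n$-chords in $\mathfrak o\times\mathfrak o'$. Each chord contributes a term of modulus $\kappa^{-1}|\Delta_\nu(t)|_p^{-1/4}$. For any two points $a$ and $b=ag$ of $C_t$, equivariance under $G$ gives
\[
\langle T(b-a)\psi_a,\psi_b\rangle=\xi(g)\,\langle T(a_0g-a_0)\phi_{a_0},W(g)\phi_{a_0}\rangle .
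\]
This depends on the pair only through $g$. Exchanging $a$ and $b$ shows that replacing $g$ by $g^{-1}$ conjugates it. The two $n$-chords have $g=\rho_\nu^{\pm1}$. So their phases are $z_\nu=c_\nu(t)\xi(\rho_\nu)$ and $\bar z_\nu$, with $c_\nu(t)$ independent of $n$ and $\xi$. This is \eqref{e:model}.

We now show that the $\Psi_{\mathfrak o}$ span $\cH_\chi$. Note that $\lambda_t=\lambda_{t'}$ exactly when $t\equiv t'\pmod{p^{k-\alpha}}$. Since $t+p^{k-\alpha}\Z_p=t(1+p^\beta\Z_p)^2$, each $m\in L$ with $Q(m)$ in this class is uniquely $ca$ with $c\in1+p^\beta\Z_p$ and $a\in C_t$. Moreover $(1+p^\beta\Z_p)aG_\alpha=a+\Lambda_a$, because $2\alpha\ge\beta+\iota$. Each such box has measure $1/q$, so
\begin{equation}\label{e:vol}
\Prob\big(Q(m)\equiv t\bmod p^{k-\alpha}\big)=d(t)\,\kappa p^\alpha/q .
\end{equation}
Let $t$ run over any representatives of $\cT\cap Q(L)$ modulo $p^{k-\alpha}$, and let $\chi$ run over the $\kappa p^\alpha$ extensions of $\lambda_t$ to $\Gamma$. These characters are distinct. By \eqref{e:vol}, the sum of the corresponding numbers $d(t)$ is $q\Prob(Q(m)\in\cT)$. This is the dimension of the part $\cH'$ of \eqref{e:decomp} where $Q(m)\in\cT$.

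On the other hand $k-h-1\ge\gamma\ge\alpha$. So by \eqref{e:act}, each $g_x\in G_{k-h-1}$ acts on $T(m)\cE$ as the scalar $\eta(g_x)\tau(Q(m)x)$. Hence $\cH_\chi$ lies in the sum of the $T(m)\cE$ with $Q(m)\equiv t\pmod{p^{h+1}}$, and so in $\cH'$. The inequalities $\dim\cH_\chi\ge d(t)$ must therefore all be equalities. This proves (1), and (2) follows from \eqref{e:vol}.
\end{proof}

For $p\nmid D\prod_{\nu\in\cV}\nu$ we may take $h=0$, and then every $k\ge2$ is allowed. If $t\in\cT$, then $d(t)=1$ by \eqref{e:coord}. If in addition $\Delta_\nu(t)$ is a square, then $x_\nu\in\Z_p$ and $\rho_\nu\in\Gamma$. So the formula reads
\begin{equation}\label{e:h0}
M_q(n)=\begin{cases}\kappa^{-1}(z_\nu+\bar z_\nu)&\text{if $\Delta_\nu(t)$ is a square modulo $p$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The form $Q$ takes each nonzero value modulo $p$ exactly $\kappa p$ times. Hence $t\bmod p$ is uniform up to $O(1/p)$ in total variation, and $\Prob(t\notin\cT)\ll(1+|\cV|)/p$.

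\subsection{Prime modulus}
Let $q=p\nmid D$ and $\epsilon=(\frac Dp)$. We recall the formula of \cite{KR05,Kel}, allowing any $\tau$. The image $C$ of $\Gamma$ modulo $p$ has order $p-\epsilon$, and is the group of points of a one-dimensional torus over $\F_p$. After a twist by a character, $W|_{\cH_p}$ is a representation of $C$ with $\Tr W(g)=\epsilon$ for $g\ne1$ (see \cite[\S3]{Kel}). Thus $\dim\cH_\chi=1$ for $\chi\ne1$.

Write $g\neq1$ as $(xJ+1)/(xJ-1)$ with $x=x(g)\in\F_p$. For $u=\frac12n(xJ-1)$ we have $ug-u=n$ and $\omega(u,ug)=\nu x$, where $\nu=Q(n)$. Hence
\[
\epsilon=\Tr\big(T(-u)W(g)T(u)\big)=\tau(-\nu x/2)\Tr\big(T(n)W(g)\big).
\]
Averaging over $C$ gives, for $p\nmid\nu$ and $\chi\ne1$,
\begin{equation}\label{e:K}
M_p(n)=-\frac\epsilon\kappa K_\nu(\bar\chi),\qquad K_\nu(\chi)=-\frac1{\sqrt p}\sum_{g\ne1}\tau\big(\tfrac12\nu x(g)\big)\chi(g).
\end{equation}
These sums are real because $x(g^{-1})=-x(g)$, and $|K_\nu(\chi)|\le2$ by Weil's bound.

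\section{Analysis of the Local Factors}\label{s:local}

\subsection{A mean square bound}
\begin{lem}\label{l:L2}
For all prime powers $q=p^k$ and all $n\ne0$, we have $\E\|M_q(n)\|^2\ll|Q(n)|_p^{-1}$.
\end{lem}
\begin{proof}
The average $\bar T$ of $T(ng)$ over $g\in\Gamma$ equals $\sum_\chi P_\chi T(n)P_\chi$ on $\cH_q$. Therefore
\[
\E\|M_q(n)\|^2=\Tr(\bar T\bar T^*)\le q\Prob_{g\in\Gamma}(ng-n\in qL).
\]
Let $j=k-v(2Q(n))$, and let $j_0\ge1+\iota$ be minimal with $G_{j_0}\subset\Gamma$. If $j\ge j_0$, then $ng-n\in qL$ forces $g\in G_j$ by \eqref{e:coord}, which has probability $p^{-j}/\kappa$. If $j<j_0$, then $q\le p^{j_0-1}|2Q(n)|_p^{-1}$. Since $\kappa\gg1$, and $j_0=1$ for odd $p$, the lemma follows.
\end{proof}

\subsection{Equidistribution for higher powers}
The next lemma is essentially in \cite[\S4.2]{Kel}.

\begin{lem}\label{l:indep}
For each nonzero $(l_\nu)\in\Z^{\cV}$ there is a nonzero $P\in\Z[s]$ with the following property. In any field, the relations $\zeta_\nu+\zeta_\nu^{-1}=2-\nu s$ $(\nu\in\cV)$ and $\prod\zeta_\nu^{l_\nu}=1$ imply $P(s)=0$.
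\end{lem}
\begin{proof}
The product of $\prod_\nu\zeta_\nu^{\pm l_\nu}-1$ over all choices of signs is an integer polynomial in the $\zeta_\nu+\zeta_\nu^{-1}$. Substituting $2-\nu s$ defines $P$. If $P=0$, then a relation $\prod\zeta_\nu^{\pm l_\nu}=1$ holds in an algebraic closure of $\mathbb C(s)$. The discriminants $\nu s(\nu s-4)$ are independent modulo squares, so some automorphism inverts a chosen $\zeta_\nu$ and fixes the others. This gives $\zeta_\nu^{2l_\nu}=1$. As $\zeta_\nu$ is not constant, $l_\nu=0$ for every $\nu$, a contradiction.
\end{proof}

\begin{prop}\label{p:high}
\begin{enumerate}
\item If $p$ is fixed and $k\to\infty$, then $(M_q(n))_n$ converges in law to $(\bM_p(n))_n$.
\item If $p\to\infty$ and $k\ge2$ is arbitrary, then $(M_q(n))_n$ converges in law to $(2\cos\theta_{Q(n)})_n$, with independent $\theta_\nu$ of law $\mu$.
\end{enumerate}
\end{prop}
\begin{proof}
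Fix finitely many $n$, let $\cV$ be the set of their values $Q(n)$, and sample $\chi$ as in Proposition \ref{p:exact}(2). This accounts for all but $\Prob(t\notin\cT)$ of the law of $\chi$. Given $t\in\cT$, let $\cV_t$ be the set of $\nu\in\cV$ for which $\Delta_\nu(t)$ is a square. For $0\ne l\in\Z^{\cV_t}$, orthogonality of characters gives
\begin{equation}\label{e:weyl}
\E\Big(\prod z_\nu^{l_\nu}\,\Big|\,t\Big)=0\quad\text{unless}\quad\prod\rho_\nu^{l_\nu}\in G_\alpha .
\end{equation}

(1) Fix $h$. Apply a homomorphism $\Q_p[J]\to\overline{\Q}_p$ to \eqref{e:rho}. By Lemma \ref{l:indep}, the $\rho_\nu$, $\nu\in\cV_t$, are multiplicatively independent for all $t$ outside a countable set. They do not depend on $k$, while $G_\alpha$ shrinks to the identity as $k\to\infty$. By \eqref{e:weyl} and Weyl's criterion, for almost every $t\in\cT$ the conditional law of $z$ tends to Haar measure. Since $\bM_p(n;t,z)$ is continuous in $z$, dominated convergence proves the claim up to an error $O(\Prob(t\notin\cT))$ for each bounded continuous test function. This error tends to zero as $h\to\infty$.

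(2) Take $h=0$ and use \eqref{e:h0}. For large $p$ the linear polynomials $\Delta_\nu$ have distinct roots modulo $p$. By Weil's bound for quadratic character sums, $\cV_t$ equals any given subset of $\cV$ with probability $2^{-|\cV|}+O(p^{-1/2})$. Fix such a subset and a vector $l\ne0$ indexed by it. If $\prod\rho_\nu^{l_\nu}\in G_\alpha$, apply a homomorphism $\Z_p[J]\to\overline{\F}_p$. Lemma \ref{l:indep} gives $P(1/t)\equiv0\pmod p$, an event of probability $O_{l,\cV}(1/p)$. So by \eqref{e:weyl}, given $\cV_t$, the $z_\nu$ with $\nu\in\cV_t$ become independent and uniform. As $\kappa\to1$, this is the assertion.
\end{proof}

\subsection{Equidistribution for primes}
We use two facts from \cite{Katz}.

(K1) \cite[Ch.~2--4]{Katz}. On a one-dimensional torus over $\F_p$, split or not, consider the perverse sheaves that geometrically have no shifted Kummer sheaf as a subobject or quotient. They form a Tannakian category under middle convolution. The unit is $\delta_1$, the dimension is the Euler characteristic, and the dual is the Verdier dual pulled back by inversion. The $!$-convolution with such an object is exact on perverse sheaves. The middle convolution of two objects is the quotient of their $!$-convolution by a subobject of Euler characteristic zero.

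(K2) \cite[Ch.~13, 14]{Katz}. In odd characteristic and for $c\neq0$, the object $\mathcal L_{\tau(c(\zeta+1)/(\zeta-1))}(1/2)[1]$ on $\mathbb G_m$ has dimension two and Tannakian group $\SL(2)$, geometrically and arithmetically. A direct sum of $r$ such objects has geometric group $\SL(2)^r$, provided that no two are geometrically isomorphic, even after translating one of them by $-1$.

\begin{lem}\label{l:moments}
Let $p\nmid D$, and let the elements of $\cV$ be distinct and nonzero modulo $p$. For $m\ge1$ and $\nu_1,\dots,\nu_m\in\cV$,
\[
\Big|\frac1{|C|}\sum_\chi\prod_{i=1}^mK_{\nu_i}(\chi)-\E\prod_{i=1}^m\Tr U_{\nu_i}\Big|\le\frac{m2^{m-1}}{\sqrt p}.
\]
\end{lem}
\begin{proof}
Let $\cK_\nu=\mathcal L_{\tau(\nu x(g)/2)}(1/2)[1]$, extended by zero at $g=1$. It is perverse and pure of weight zero. Over $\F_{p^2}$ it is the object of (K2) with $c=\nu/(2\sqrt D)$. Each $\cK_\nu$ is singular only at $1$, and the ratio of two of the underlying rank one sheaves is wildly ramified there. So the geometric group of $\bigoplus\cK_\nu$ is $\SL(2)^{\cV}$.

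Since $x(g^{-1})=-x(g)$, each $\cK_\nu$ is self-dual over $\F_p$. The resulting bilinear form is invariant under $\SL(2)$, hence alternating. So the arithmetic group is also $\SL(2)^{\cV}$.

The average in the lemma is the trace of Frobenius at $1$ on the perverse sheaf $\mathcal P_m=\cK_{\nu_1}*_!\cdots*_!\cK_{\nu_m}$. By \cite{Del} it has weights $\le0$, and so do its simple constituents \cite[5.3.1]{BBD}. We add their traces.

By (K1), the punctual constituents are those of the middle convolution. As the two groups agree, those supported at $1$ are copies of $\delta_1$ with trivial Frobenius action. Their number is the dimension of the invariants in the corresponding tensor product of standard representations, which is $\E\prod\Tr U_{\nu_i}$.

Every nonpunctual constituent is $\mathcal F[1]$, with $\mathcal F$ a middle extension sheaf of weight $\le-1$. It contributes at most $p^{-1/2}\operatorname{rank}\mathcal F$. These ranks add up to the generic rank $R_m$ of $\mathcal P_m$. Now $\mathcal P_m$ has Euler characteristic $2^m$. The object $\cK_\nu$ has rank one, is unramified at $0$ and $\infty$, and has drop one and Swan conductor one at $1$. The Grothendieck--Ogg--Shafarevich formula, applied to a generic stalk of $\mathcal P_m*_!\cK_\nu$, gives $R_{m+1}=2^m+2R_m$. As $R_1=1$, we get $R_m=m2^{m-1}$.
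\end{proof}

\begin{prop}\label{p:prime}
Under the hypotheses of Lemma \ref{l:moments}, one can couple $\chi$ with independent Haar matrices $U_\nu\in\SU(2)$ so that the following holds with probability $1-O_{|\cV|}((\log p)^{-1/3})$. The space $\cH_\chi$ is a line, $M_p(n)$ depends only on $\nu=Q(n)$ for $\nu\in\cV$, and
\[
|M_p(n)-\Tr U_\nu|\le(\log p)^{-2/3}.
\]
\end{prop}
\begin{proof}
Let $\Theta$ be $1$-Lipschitz on $[-2,2]^{\cV}$ with $\Theta(0)=0$. By Jackson's theorem it is within $O(1/m)$ of a polynomial of degree at most $m$. This polynomial is bounded on the cube, so the absolute values of its coefficients add up to $e^{O(m)}$. By Lemma \ref{l:moments}, the means of $\Theta$ at $(K_\nu(\chi))_\nu$ and at $(\Tr U_\nu)_\nu$ differ by $O(1/m+e^{O(m)}p^{-1/2})$. Taking $m$ to be a small multiple of $\log p$ makes this $O(1/\log p)$.

By Kantorovich--Rubinstein duality, the two vectors can be coupled with mean distance $O(1/\log p)$. Now apply Markov's inequality and \eqref{e:K}. Here $\kappa=1+O(1/p)$, the law of $\Tr U_\nu$ is symmetric, and the law of $\chi$ is uniform up to $O(1/p)$ in total variation.
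\end{proof}

\section{From Local Factors to Matrix Elements}\label{s:back}

\begin{proof}[\bf Proof of Theorems \ref{t:pp} and \ref{t:all}]
Theorem \ref{t:pp} is a special case of Theorem \ref{t:all}. Along a regular sequence each local factor in \eqref{e:factor} is constant in law or converges in law, by Propositions \ref{p:high} and \ref{p:prime}. The factors are independent, so $F_\chi\to X$ when $f$ is a trigonometric polynomial.

Since $w(N)$ is bounded, Lemma \ref{l:L2} gives
\[
\E\Big\|\bigotimes_{q\|N}M_q(n)\Big\|\ll|Q(n)|^{1/2}\ll|n|.
\]
By Fatou's lemma the same bound holds in the limit. So for smooth $f$ the series defining $X$ converges almost surely. The terms with $|n|>R$ contribute $O(\sum_{|n|>R}|n||\hat f(n)|)$ in mean to both $F_\chi$ and $X$, uniformly in $N$. Letting $R\to\infty$ proves that $F_\chi\to X$.

Now choose any Hecke bases. The passage from a matrix to its unitary conjugacy class is a proper map, so the matrices of $F_\chi$ in these bases form a tight family. Any subsequential limit $\tilde X$ has the conjugacy class of $X$ in law. Thus every limit law of the $F_j^{(N)}$ has the stated form.

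Conversely, let $\tilde X$ be given. Write $\tilde X=V\operatorname{diag}(X)V^*$, where $V$ is a random unitary matrix and $\operatorname{diag}$ lists the eigenvalues in increasing order. By Skorokhod's theorem we can couple the characters $\chi$ with $(X,V)$ so that $F_\chi\to X$ almost surely. The sizes then agree eventually, and $V\operatorname{diag}(F_\chi)V^*\to\tilde X$. (When the sizes differ, replace $V$ by the identity.) Conditioning on $\chi$ gives a probability law on the orthonormal bases of each $\cH_\chi$.

Choose these bases independently. For bounded continuous $\Theta$, the mean of $\frac1N\sum_j\Theta(F_j^{(N)})$ tends to the required limit. Its variance is
\[
\ll\sum_\chi(\dim\cH_\chi/N)^2=\E(\dim\cH_\chi/N),
\]
which tends to zero because $\dim\cH_\chi$ is tight and at most $N$. So the empirical laws converge in probability, and hence they converge for some deterministic choice of bases.
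\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{c:inert}]
Here $\Z_p[J]$ is the ring of integers of the unramified quadratic extension of $\Q_p$, and $Q$ is a unit times its norm form. Hence $G=\Gamma$ and $d(t)=1$, and $t$ is uniform on the integers of even valuation. Also $Q(a)\in\Z_p$ implies $a\in L$. So \eqref{e:model} gives the stated formula.

For $1\le s<4$ we have $\E|\Delta_\nu(t)|_p^{-s/4}\ll_{p,s}|\nu|^{s/4}$. As $f^\#$ decays rapidly, Minkowski's inequality shows that $\E|Y_{f,p}|^s<\infty$. If $f^\#(\nu)\ne0$ and $\Delta_\nu(t)$ is a nonzero square, then
\[
\E(Y_{f,p}^4\,|\,t)\ge\E(Y_{f,p}^2\,|\,t)^2\gg|\nu-4t|_p^{-1}.
\]
Every such nonzero $t\in\Z_p$ is a value of $Q$ by \eqref{e:chord}, so it has even valuation. The integral of $|u|_p^{-1}$ over the elements of $\Z_p$ in a given square class diverges. Hence $\E Y_{f,p}^4=\infty$.
\end{proof}

For Haar distributed $U\in\SU(2)$, the variable $\log|\Tr U|$ has mean $-\frac12$ and second moment $\frac12+\frac{\pi^2}{12}$ (see \cite{LRS}). Its variance is therefore $\sigma^2$.

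\begin{proof}[\bf Proof of Theorem \ref{t:many}(1)]
We may assume that $\varepsilon<\frac12$. We have $\E|\Tr U|^s=1-s/2+O(s^2)$, and $\E|\Tr U|^s\ge e^{-s/2}$ by Jensen's inequality. So we can fix $0<s\le\frac12$ with
\[
2^{s-1}<\E|\Tr U|^s<\vartheta:=e^{-s(1-\varepsilon)/2}.
\]
We claim that there is $p_0$ such that, for all $p>p_0$, $k\ge1$ and $n\ne0$,
\begin{equation}\label{e:frac}
\E\|M_q(n)\|^s\le\vartheta\,|Q(n)|_p^{-s}.
\end{equation}
If $p\,|\,Q(n)$, Lemma \ref{l:L2} bounds the left side by $O(|Q(n)|_p^{-s/2})$, which suffices. Otherwise take $\cV=\{Q(n)\}$. By Lemma \ref{l:L2} and H\"older's inequality, events of probability $o(1)$ contribute $o(1)$. For $k=1$, Proposition \ref{p:prime} then gives the bound $\E|\Tr U|^s+o(1)$. For $k\ge2$, \eqref{e:h0} gives $2^{s-1}+o(1)$. Both bounds are uniform in $n$ and $k$ as $p\to\infty$, which proves \eqref{e:frac}.

For $p\le p_0$ we use Lemma \ref{l:L2}. The mean square of the diagonal entries of a matrix $X$ is at most $\|X\|^2$. So \eqref{e:factor}, independence and the subadditivity of $x\mapsto x^s$ give
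\[
\frac1N\sum_j|F_j^{(N)}|^s\le\E\|F_\chi\|^s\ll\vartheta^{w}\sum_{n\ne0}|\hat f(n)Q(n)|^s\ll\vartheta^w .
\]
Markov's inequality yields the result with $c=s\varepsilon/2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:many}(2)]
Let $\mathcal D(N)$ be the supremum in the statement, and let $\cV$ be the set of values of $Q$ at the nonzero frequencies of $f$. Suppose that $N=N_0N_1$ with coprime factors, where $N_1$ is squarefree and its prime factors satisfy the hypotheses of Lemma \ref{l:moments}. Put $\Sigma=\sum_{p|N_1}(\log p)^{-1/3}$. We first show that, for fixed $N_0$ and $w\to\infty$,
\begin{equation}\label{e:clt}
\mathcal D(N)\le O_f(\Sigma)+o(1),
\end{equation}
where the constant in $O_f$ does not depend on $N_0$. We may assume that $\Sigma\le1$.

Apply Proposition \ref{p:prime} independently at each $p\,|\,N_1$, obtaining matrices $U_{\nu,p}$. The event $|\Tr U_{\nu,p}|<2(\log p)^{-1/3}$ has probability $O((\log p)^{-1/3})$. So outside an event of probability $O_f(\Sigma)$ we have $F_\chi(f_\nu)=Z_\nu H_\nu$ for all $\nu\in\cV$. Here
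\[
H_\nu=\sum_{Q(n)=\nu}(-1)^{Nn_1n_2}\hat f(n)\bigotimes_{q\|N_0}M_q(n),
\]
and the $Z_\nu$ are nonzero real numbers with
\[
\log|Z_\nu|=S_\nu+O(1),\qquad S_\nu=\sum_{p|N_1}\log|\Tr U_{\nu,p}|.
\]
In particular, $r(\chi)$ is then the number of nonzero $H_\nu$.

For fixed $N_0$ the tuple $(H_\nu)$ takes finitely many values, and it is independent of the $S_\nu$. By the central limit theorem, the variables $(S_\nu+w/2)/(\sigma\sqrt w)$ tend to independent standard Gaussians. Hence $|S_\nu-S_{\nu'}|\to\infty$ in probability for $\nu\ne\nu'$. So outside a further event of probability $o(1)$, either all $H_\nu$ vanish or a single term dominates $\sum Z_\nu H_\nu$. In both cases
\[
\log\|F_\chi\|=\max_{\nu:\,H_\nu\neq0}S_\nu+O_{f,N_0}(1),
\]
where the empty maximum is $-\infty$. Conditioning on $(H_\nu)$ gives \eqref{e:clt}. If $N_0=1$ then $H_\nu=f^\#(\nu)$, which also proves Remark \ref{r:sharp}.

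Finally fix $\varepsilon>0$. For large $y$, let $N_0$ be the part of $N$ composed of primes $p\le y$. The integers for which $N_1$ is not squarefree or $\Sigma>\varepsilon$ have upper density at most
\[
\sum_{p>y}\frac1{p^2}+\frac1\varepsilon\sum_{p>y}\frac1{p(\log p)^{1/3}},
\]
which tends to zero as $y\to\infty$. For fixed $y$, the upper density of the integers with $N_0>R$ tends to zero as $R\to\infty$. Also $w(N)\to\infty$ on a set of density one. By \eqref{e:clt}, we conclude that $\mathcal D(N)\ll_f\varepsilon$ outside a set of density zero. As $\varepsilon$ is arbitrary, a diagonal argument gives a set of density one along which $\mathcal D(N)\to0$.
\end{proof}

\end{document}
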